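\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DYN}{\mathrm{DYN}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\varepsilon}

\title{Dynamic Self-Adjusting Tree Layout\\ in a Multilevel Memory Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to keep a binary tree well laid out in hierarchical memory when
the tree cannot be rebalanced, leaves are inserted and deleted, and neither the
search distribution nor the block size $B$ is known. Alstrup, Bender, Demaine,
Farach-Colton, Rauhe, and Thorup treated a static tree with a known
distribution, and posed dynamic and self-adjusting layouts as their main open
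problems. We obtain both with one deterministic, linear-space, cache-oblivious
data structure. On every sequence of operations and for every $B$, its total
number of block transfers, reorganization included, is within a constant factor
of the cost of the best static layout chosen in hindsight for that $B$, apart
from a term linear in the initial size of the tree.

The same structure competes with layouts that change over time. Up to an
additive $O(\log_B N)$ per operation on a tree of $N$ nodes, it is within a
constant factor of an adversary that knows the future and may relocate any
$B^{1-\eps}$ nodes for the price of one transfer, for any fixed $\eps>0$.
Finally, we prove that the additive term is necessary and that $B^{1-\eps}$
cannot be replaced by $B^{1-o(1)}$.
\end{abstract}

\section{Introduction}

Splay trees~\cite{ST85} match the best static search tree without being told
the access distribution. Cache-oblivious B-trees~\cite{BDF05} match the B-tree
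without being told the block size. Both depend on the freedom to choose the
shape of the tree. Tries, decision trees, and space-partitioning trees offer no
such freedom. The application dictates their shape, and a search must read each
node to learn where to go next. The only thing left to choose is where the
nodes reside in memory.

\paragraph{Static Layouts.}
This choice is well understood when the tree and the distribution are fixed and
known. Gil and Itai~\cite{GI99} compute the partition into blocks of size $B$
that minimizes the expected number of blocks on a search path. Alstrup, Bender,
Demaine, Farach-Colton, Rauhe, and Thorup~\cite{ABD02} give faster approximate
algorithms. Their Split-and-Refine algorithm also produces a single
\emph{cache-oblivious}~\cite{FLPR99} order of the nodes that is within a
constant factor of optimal for all $B$ at once. They show that two natural
greedy rules lose a factor of $\Omega(\lg B/\lg\lg B)$.

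\paragraph{Dynamic and Self-Adjusting Layouts.}
Alstrup et al.\ close with two questions, each asked for both known and unknown
block size. Can a layout be \emph{dynamic}, so that leaves may be added and
removed and their probabilities changed? Can it be \emph{self-adjusting}, so
that it adapts online to searches whose distribution is never revealed?

Periodically recomputing a static layout does not answer these questions. Past
frequencies need not predict future searches, and new nodes must be served
before the next recomputation. Moreover, every reorganization is paid for at
all levels of the hierarchy, including the levels that it does not help.

\paragraph{Our Results.}
We answer both questions for trees of constant degree. Our data structure,
called \emph{Cluster-and-Learn}, is deterministic and cache-oblivious. It uses
linear space and needs only a constant number of blocks of cache. It supports
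searches, leaf insertions, and leaf deletions. The following bounds are
amortized, count all of its transfers, and hold for every $B$. We omit here a
term linear in the initial size of the tree.

\begin{enumerate}
\item \emph{Static optimality} (Theorem~\ref{thm:static}).
  Every sequence of operations costs $O(\OPT_B)$ transfers, where $\OPT_B$ is
  the cost of the best static layout for that sequence and that block size.
  The bound survives even if the optimum may switch to an entirely new layout
  at any time for a price of $N$, the current number of nodes.
\item \emph{Dynamic optimality up to the cost of a B-tree search}
  (Theorem~\ref{thm:dynamic}).
  Let $\DYN_{B,\mu}$ be the cost of the best offline sequence of layouts, where
  a search pays one unit each time it enters a block and moving a node costs
  $1/\mu$. For any fixed $\eps>0$, a sequence of $m$ operations on a tree of
  at most $N$ nodes costs
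  \[ O\bigl(\DYN_{B,\,B^{1-\eps}} + m\log_B N\bigr) \]
  transfers. As a consequence, the structure follows a distribution in which
  probability is shifted from leaf to leaf, without being notified of the
  shifts (Corollary~\ref{cor:shift}).
\item \emph{Lower bounds} (Theorem~\ref{thm:lower}).
  With a cache of $O(1)$ blocks, no online structure can avoid the term
  $m\log_B N$, and none can achieve the second bound with $B^{1-o(1)}$ in place
  of $B^{1-\eps}$. This is so even with known $B$, randomization, and
  unlimited space.
\end{enumerate}

The construction rests on a separation of scales. We cut the tree into pieces
of paths and group these pieces into bins, so that for each $B$ the internal
order of only $O(1+\log_B N)$ bins on a search path matters. Each such bin has
very few pieces compared with the number of nodes in a piece. We can therefore
learn a good order for the bin at less cost than the adversary pays to move one
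piece. To learn one order for all block sizes, we prove a Mixture Lemma, which
turns any probability distribution on layouts with different block sizes into
a single order that is competitive on every path.

\paragraph{Related Work.}
Clark and Munro~\cite{CM96} minimize the maximum block cost of a static layout.
Demaine, Iacono, and Langerman~\cite{DIL15} determine the worst-case cost of
reaching depth $D$ in a static binary tree, and show that it can be much larger
than $\log_B N+D/B$. Among dynamic layouts, Saikkonen and
Soisalon-Soininen~\cite{SS16} maintain a layout of a binary search tree for a
known block size, and Ondr\'a\v{c}ek and Mi\v{c}ka~\cite{OM22} maintain a
cache-oblivious layout of trees shaped like B-trees. We know of no earlier
dynamic or self-adjusting layout that is within a constant factor of optimal on
every tree, even for known $B$.

String dictionaries solve a different problem, because the whole query is known
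in advance and nodes of the trie may be skipped. For that problem, Ciriani,
Ferragina, Luccio, and Muthukrishnan~\cite{CFLM02} obtain static optimality
with known $B$. Brodal and Fagerberg~\cite{BF06} give a static cache-oblivious
structure whose decomposition by weight and depth resembles ours in spirit.

Charging for cut edges and for moved nodes is the cost model of online balanced
graph partitioning~\cite{ABLPS20}. Requests there are single edges, and
polylogarithmic ratios are known for rings~\cite{RSZ23}. Blum, Chawla, and
Kalai~\cite{BCK03} applied learning from experts to adaptive lists and search
trees. We credit other borrowed tools where they are used.

\section{Basics}

We store a rooted binary tree in which every node has a record of $O(1)$ words.
Any constant degree can be handled in the same way. A node is identified with
its \emph{position}, the sequence of left and right turns that leads to it. A
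\emph{root path} is a downward path that starts at the root. Every node counts
as its own descendant.

An \emph{operation} starts at the root. The user is shown the record of the
current node, may modify it, and only then chooses a child or stops. A
\emph{search} does nothing more. An \emph{insertion} ends by creating a missing
child, and a \emph{deletion} ends by removing a leaf other than the root. The
node found, created, or removed is the \emph{target}. The \emph{path} $P$ of
the operation is the root path to its target, and $|P|$ is its number of nodes.

A block holds $B\ge2$ records. We use the ideal-cache model~\cite{FLPR99} on a
word RAM, with a cache whose number of blocks is at least a sufficiently large
constant. Replacement in this model is optimal, so our analysis may choose what
to keep in the cache. We fix $\eps\in(0,1]$, and constants may depend on~$\eps$.

A \emph{layout} assigns nodes to blocks, at most $B$ to each. It is
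\emph{convex} if each block is connected. For an interval $I$ of operations,
consider the tree of all positions that are occupied at some time during $I$.
We define $\OPT_B(I)$ to be the minimum, over all layouts of this tree, of the
number of distinct blocks on the path of an operation, summed over the
operations in $I$. For searches in a fixed tree, $\OPT_B(I)/|I|$ is the optimal
expected block cost of~\cite{GI99,ABD02} under the empirical distribution.

A \emph{schedule} specifies a layout for each operation. An edge is a
\emph{transition} if its ends are in different blocks. A node \emph{moves} if
its block changes between consecutive operations. For a parameter $\mu\ge1$,
the \emph{cost} of the schedule is
\[
  \sum_{\text{operations}}\bigl(1+\text{number of transitions on the path}\bigr)
  \;+\;\frac{\text{number of moves}}{\mu}.
\]
We write $\DYN_{B,\mu}$ for the least cost of a schedule. The layouts in a
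schedule need not be convex. When they are, the charge for an operation is
exactly the number of distinct blocks on its path. In all cases it is at least
$\max\{1,|P|/B\}$.

Except in Section~\ref{sec:lower}, we take $\mu=B^{1-\eps}$. In the upper-bound
proofs we also let every unoccupied position sit in a private block. This
convention adds at most one move per update, so it at most doubles the cost of
a schedule.

We need two facts about static layouts.

\begin{lemma}[Convexity Lemma~\cite{GI99,DIL15}]\label{lem:convex}
Every layout can be replaced by a convex layout with the same block size in
which no root path meets more blocks than before.
\end{lemma}

\begin{proof}
Process the nonroot nodes $v$ in order of depth. If $v$ is outside its parent's
block and some descendant $z$ of $v$ is inside that block, exchange $v$ and
$z$. No root path gains a block. Later exchanges move neither $v$ nor its
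parent, and each lies wholly inside or wholly outside the subtree of $v$. Hence
at the end no root path returns to a block that it has left. Now split the
blocks into their connected components.
\end{proof}

\begin{lemma}[Coding Lemma]\label{lem:coding}
In a convex layout, let $\kappa(x)$ be the number of blocks on the root path to
$x$. Then $\sum_x(2B+2)^{-\kappa(x)}\le1$.
\end{lemma}

\begin{proof}
A block has at most $B+1$ child blocks, so at most $(B+1)^k$ nodes have
$\kappa(x)=k$.
\end{proof}

\section{Limits of Self-Adjustment}\label{sec:lower}

We first show what an online structure cannot do. In this section the
structure may know $B$, use randomness, and store any number of copies of each
record. We assume only that records are indivisible, that the cache holds
$M\ge B$ of them, and that a record must be in the cache to be shown to the
user. The hard tree is similar to the one in~\cite{DIL15}.

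\begin{theorem}\label{thm:lower}
Let $h$ and $L$ be positive integers with $hL\le\mu\le B$. There is a tree with
$N=L(2^h-1)$ nodes on which every sequence of $m$ searches has
$\DYN_{B,\mu}\le2m$, while on independent uniformly random leaves every online
structure makes at least
\[ \frac{h}{\lg(M/L)+3}-1 \]
transfers per search in expectation.
\end{theorem}

\begin{proof}
In a complete binary tree with $h$ levels, replace each node by a path of $L$
nodes, called a \emph{segment}. A schedule can move the next search path into
an empty block, and so pays at most $2$ per search.

A random search tosses a fair coin after each segment but the last. Divide its
online execution into \emph{stretches} separated by transfers. Condition on the
history at the start of a stretch, and consider the first unfinished segment.
To finish more than $d\ge1$ segments in this stretch, the segment reached $d$
tosses later must already be wholly in the cache. At most $M/L$ segments are,
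so this event has probability at most $2^{-d}M/L$. Thus a stretch finishes at
most $\sum_{d\ge0}\min\{1,2^{-d}M/L\}\le\lg(M/L)+3$ segments in expectation.
The search finishes $h$ segments, so the expected number of stretches is at
least $h/(\lg(M/L)+3)$.
\end{proof}

Two choices of parameters are of interest when $M=O(B)$. First, take $L=1$ and
any $h\le\mu$. Then the online cost is $\Omega(\log_B N)-1$ per search, and the
offline cost is at most $2$. So an additive term of order $\log_B N$ is
unavoidable when $\mu=B^{1-\eps}$ with $\eps<1$.

Second, for $\mu\ge\lg B$ take $h=\lfloor\lg B\rfloor$ and
$L=\lfloor\mu/h\rfloor$. Now $\log_B N\le2$, but the online cost per search is
\[ \Omega\!\left(\frac{\lg B}{\lg(B/\mu)+\lg\lg B}\right)-1 . \]
This is unbounded when $\mu=B^{1-o(1)}$. So even with the additive term, a
constant ratio requires $\mu\le B^{1-\Omega(1)}$.

\section{Learning a Layout for All Block Sizes}\label{sec:learning}

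In this section we solve a small version of the problem, in which polynomial
running time is acceptable.

A \emph{sized tree} $Q$ is a rooted tree of any degree whose edges have
positive integer sizes summing to at most a given integer $S\ge2$. For an
integer $1\le b\le S$, a \emph{$b$-cut} is a set $X$ of edges such that the
edges of each component of $Q-X$ have total size at most $b$. An
\emph{arrangement} $\pi$ places the edges one after another on a line, each
occupying an interval whose length is its size.

In a sized tree we regard a root path $P$ as a set of edges. Let
$\cost_b(\pi,P)$ be the least number of edges whose removal from $P$ leaves
subpaths that each lie within an interval of length $2b$. Note that
$\cost_b(\pi,P)\le S$.

\subsection{Combining Different Block Sizes}

The next lemma is a dual form of Split-and-Refine~\cite{ABD02}. That algorithm
chooses block sizes at which the cost doubles, which requires knowing the
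search distribution. We choose block sizes at which a probability doubles, and
the result holds for every path. The rounding step is the familiar threshold
rounding of a spreading metric; compare~\cite{ENRS99}.

\begin{lemma}[Mixture Lemma]\label{lem:mixture}
Let $(b,X)$ be a random pair in which $X$ is a $b$-cut. There is an arrangement
$\pi$ such that every root path $P$ satisfies
\[ E[\cost_b(\pi,P)]\le 8\,E[\,|X\cap P|\,]. \]
It can be computed in polynomial time from the distribution of $b$ and the
probabilities $\Pr[e\in X\mid b]$, given as rational numbers.
\end{lemma}

\begin{proof}
Generate the pair by drawing $U$ uniformly from $(0,1]$, setting $b=b(U)$ for a
nondecreasing function $b(\cdot)$, and drawing $X$ conditionally on $b$. For
$i\ge0$, let
\[
  J_i=(2^{-i-1},2^{-i}],\qquad b_i=b(2^{-i}),\qquad
  y_i(e)=\Pr[e\in X\mid U\in J_i].
\]
When $U\in J_i$ we have $b_{i+1}\le b\le b_i$. Treat $y_i$ as a length function
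on the edges, and let $d_i(v)$ be the distance from the root to $v$. Let $R_i$
be the set of edges $(u,v)$ with
$\lfloor2d_i(u)\rfloor\ne\lfloor2d_i(v)\rfloor$. Every root path satisfies
$|R_i\cap P|\le2y_i(P)$.

Consider a component of $Q-R_i$ with top vertex $v$. Each of its edges ends a
path from $v$ of length less than $1/2$. Conditioned on $U\in J_i$, that edge
therefore belongs to the component of $v$ in $Q-X$ with probability more than
$1/2$. The latter component has size at most $b_i$. By linearity of
expectation, every component of $Q-R_i$ has size at most $2b_i$.

Let $Z_i=R_1\cup\dots\cup R_i$. The edge sets of the components of $Q-Z_i$,
over all $i\ge1$, form a laminar family. Choose $\pi$ so that every set in this
family is contiguous. If $U\in J_i$, then each component of $Q-Z_{i+1}$
occupies an interval of length at most $2b_{i+1}\le2b$, and so
$\cost_b(\pi,P)\le|Z_{i+1}\cap P|$. Therefore
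\[
  E[\cost_b(\pi,P)]
  \le\sum_{i\ge0}2^{-i-1}\sum_{j=1}^{i+1}2y_j(P)
  =8\sum_{j\ge1}2^{-j-1}y_j(P)
  \le8\,E[\,|X\cap P|\,].
\]
Each $y_i(e)$ is a weighted average of the given probabilities. It stops
changing once $2^{-i}$ is below the probability of the smallest value of $b$,
so only polynomially many $i$ need to be considered.
\end{proof}

\subsection{Learning an Arrangement}

We now apply multiplicative weights~\cite{LW94} with one expert for each pair
$(b,X)$. The Mixture Lemma supplies Blackwell's approachability
condition~\cite{Bla56}, in the potential form of~\cite{CL03}.

\begin{lemma}[Learning Lemma]\label{lem:learning}
There are an absolute integer constant $c_0$ and a deterministic algorithm with
the following property. Let $G=S^{c_0+2}$ and $F=S^3G$. A \emph{phase} of $F$
nonempty root paths arrives in $S^3$ \emph{rounds} of $G$ paths each. The first
round uses an arbitrary arrangement. After each round, the algorithm is told
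how often each edge was used, and chooses the next arrangement in $O(G)$ time
and space. Then for every $b$ and every $b$-cut $X$,
\[ \sum_P\cost_b(\pi,P)\le8\sum_P|X\cap P|+42F, \]
where the sums range over the phase and $\pi$ is the arrangement in force when
$P$ arrives.
\end{lemma}

\begin{proof}
The first round costs at most $SG\le F$, and we ignore it. Let $g=S^{c_0}$.
There are at most $S$ different nonempty root paths, and the edge counts
determine the number $n_P$ of occurrences of each path in a round. The
\emph{digest} of the round consists of $\lfloor n_P/g\rfloor$ copies of each
$P$. It has at most $S^2$ paths, each standing for $g$ real ones. Fewer than
$gS$ real paths are left over. They cost at most $gS^2=G$ in the round, and at
most $F$ in the phase.

The \emph{regret} of a pair $(b,X)$ in a round is the sum of
$\cost_b(\pi,P)-8|X\cap P|$ over the digest. Its absolute value is at most
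$8S^3$. Let $\eta=1/(8S^4)$ and $\lambda=\ln(1+\eta)\in[\eta/2,\eta]$. Give
each pair the weight $e^{\lambda R}$, where $R$ is its total regret so far. The
next arrangement comes from the Mixture Lemma, applied to the distribution
proportional to these weights.

Under this distribution the regret $r$ of the next round has $E[r]\le0$,
whatever paths arrive. Because $|\lambda r|\le1/S$, we get
$E[e^{\lambda r}]\le1+\lambda E[r]+1/S^2\le1+1/S^2$. There are at most
$S2^S\le4^S$ pairs, so the total weight never exceeds $4^Se^S$. Hence every
pair has total regret at most $S(1+\ln4)/\lambda\le40S^5$. Multiplying by $g$
gives $40F$, and the inequality follows.

It remains to handle the exponentially many weights, which we do implicitly, as
in~\cite{HS97}. The weight of $(b,X)$ equals
$(1+\eta)^{A_b}\prod_{e\in X}(1+\eta)^{-8n_e}$, where $A_b$ is the total
$\cost_b$ of the digests so far and $n_e$ is the number of their paths that
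contain $e$. Fix $b$. For each vertex $v$ and each $0\le\sigma\le b$, sum the
product over those choices of cut edges below $v$ for which the component of
$v$ has size $\sigma$ and all other components have size at most $b$. These
sums are computed bottom-up with one convolution per child, by the counting
version of the dynamic program in~\cite{GI99}. Repeating the computation with
$e$ forced into $X$ gives $\Pr[e\in X\mid b]$. All exponents are $O(S^6)$ in
absolute value, so all numbers have $S^{O(1)}$ bits. The running time is thus a
polynomial in $S$ that does not depend on $g$, and we let $c_0$ be its degree.
\end{proof}

\section{Self-Adjusting Layout of a Fixed Tree}\label{sec:fixed}

This section gives our main building block. It stores a fixed binary forest,
and a search may start at any root. Every node has a nonnegative integer
\emph{mass}. The \emph{weight} $w(v)$ is the total mass of the descendants of
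$v$, and $W$ is the total mass of the forest. We assume that all weights are
positive and that $W$ fits in a word.

\begin{theorem}\label{thm:fixed}
A forest of $n$ nodes can be stored cache-obliviously in a relocatable array of
$O(n)$ words, so that any sequence of searches with targets $x_1,x_2,\dots$
takes
\[
  O\Bigl(C+\sum_t\log_B\frac{W}{w(x_t)}+\min\{n,\,n^{5/4}/B\}\Bigr)
\]
transfers, where $C$ is the cost of any schedule for these searches. The array
can be built from a list of the nodes, or converted back to such a list, in
$O((1+n/B)\,n^{1/4})$ transfers. When all masses are $1$, it can also be built
in $O(n)$ time. All procedures use $O(n)$ words of work space.
\end{theorem}

We call the term $\min\{n,n^{5/4}/B\}$ the \emph{overhead}.

\subsection{Strands, Clusters, and Bins}

The \emph{rank} of $v$ is $\lfloor\lg w(v)\rfloor$. At most one child of a node
shares its rank. The maximal connected sets of equal rank are therefore paths,
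which we call \emph{strands}. The same paths appear in the analysis of greedy
layouts in~\cite{ABD02}. For a power of two $K\ge2$, a \emph{$K$-cluster} is a
maximal connected set on which $\lfloor\mathrm{rank}/\lg K\rfloor$ is constant.

\begin{lemma}[Cluster Lemma]\label{lem:cluster}
A $K$-cluster consists of fewer than $2K$ strands. The root path to $x$ meets
$O(1+\log_K(W/w(x)))$ such clusters.
\end{lemma}

\begin{proof}
Let the top node of the cluster have rank $r$. Its strands of rank $r-d$ head
disjoint subtrees, each of weight at least $2^{r-d}$, so there are fewer than
$2^{d+1}$ of them. Sum over $0\le d<\lg K$. For the second statement, ranks do
not increase along the path, and they lie between $\lg w(x)-1$ and $\lg W$.
\end{proof}

Let $c=3(c_0+6)$, so that in the Learning Lemma $SF=K^c$ when $S=K^3$. Let
$q=\lceil4(c+3)/\eps\rceil$. For $i=jq+p$ with $j\ge0$ and $0\le p<q$, define
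$K_i=2^{2^j}$ and $s_i=K_i^{\,q+p}$. Then
\begin{equation}\label{eq:scales}
  s_{i+1}=K_is_i,\qquad K_i^{\,q}\le s_i<s_{i+1}\le K_i^{\,2q},\qquad
  K_i\le K_{i+1}\le K_{i+2}\le K_i^2 .
\end{equation}
Each $K_i$-cluster lies within one $K_{i+1}$-cluster.

Number the nodes of each strand $1,2,\dots$ from the top. The nodes numbered
below $s_0=2^q$ form its \emph{head}. For $a\ge q$, the nodes numbered in
$[2^a,2^{a+1})$, if there are any, form a \emph{piece} $Y$ of \emph{size}
$|Y|=2^a$. A head or piece is stored in order in consecutive slots, and the
last piece of a strand is padded to its size. The piece has \emph{class} $i$ if
$s_i\le|Y|<s_{i+1}$.

The \emph{lead-in} of this piece consists of the $|Y|/2$ nodes numbered in
$(2^{a-1},2^a]$. Different pieces have disjoint lead-ins. A search can enter a
piece only at its first node, and by then it has traversed the whole lead-in.

The pieces of class $i$ in one $K_i$-cluster, if there are any, form a
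\emph{bin} of class $i$. We turn the bin into a sized tree. The vertices are
the pieces and a dummy root. The parent of $Y$ is the last piece of the bin
that a search enters before $Y$, or the dummy root if there is none. The edge
above $Y$ represents $Y$ and has size $|Y|/s_i$. By the Cluster Lemma, these
sizes sum to less than $2K_is_{i+1}/s_i\le K_i^3$, and we take $S=K_i^3$. A
search \emph{visits} the bin if it enters one of its pieces. The pieces that it
enters form a root path of the sized tree.

Each bin runs the Learning Lemma on its own visits, one phase after another. It
is stored as a \emph{header} followed by its pieces in the current arrangement.
The header holds the state of the learner, a counter for each piece, and the
current offset of each piece. It takes $O(G)=O(s_i)$ words, at most a constant
times the space of the pieces. When a round is complete, the pieces are
rearranged at the start of the next visit.

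Heads and bins never move. Their order is a version of the van Emde Boas
layout~\cite{Pro99}. Start with a list of the heads. For $i=0,1,\dots$, as long
as $s_i\le n$, append the bins of class $i$ and then sort the list stably by
$K_i$-cluster. In the final list, the heads and the bins of class at most $i$
that belong to one $K_i$-cluster are contiguous. We call them the
\emph{$i$-region} of that cluster. Each strand contributes fewer than $s_{i+1}$
slots, so an $i$-region has $O(K_is_{i+1})=O(s_{i+2})$ words. The entire array
has $O(n)$ words.

A pointer to a head is its offset in the array. A pointer to a piece is the
offset of the header together with the number of the piece. Thus rearranging a
bin changes nothing outside that bin.

\subsection{Cost of Searching}

\begin{claim}[Upkeep]\label{cl:upkeep}
Rearranging a bin of class $j$ takes $O(1+s_j/B)$ amortized transfers per
visit.
\end{claim}

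\begin{proof}
The learner takes $O(G)$ time. Copying the pieces out and back takes
$O(S+Ss_j/B)$ transfers. Charge both to the $G\ge S$ visits of the round just
completed.
\end{proof}

If $B\ge n$, the array and its work space fit in the cache, and a search costs
$O(1)$. If $B<s_2$, then $B$ is a constant. In that case entering a piece $Y$
costs $O(|Y|)$ amortized, which we charge to its lead-in, and a search costs
$O(|P|)=O(|P|/B)$. In both cases the total is $O(C)$.

We may therefore assume that $B<n$ and $s_i\le B<s_{i+1}$ for some $i\ge2$.
By~\eqref{eq:scales}, $\lg B\le4q\lg K_{i-2}$. Hence for each $j\ge i-2$, a
search for $x$ meets $O(\ell(x))$ of the $K_j$-clusters, where
\[ \ell(x)=1+\log_B\bigl(W/w(x)\bigr). \]
We divide the classes into three groups and reserve $O(1)$ blocks of cache for
each group.

\emph{Heads and classes at most $i-2$.} While the search is inside a
$K_{i-2}$-cluster, we keep its $(i-2)$-region in the cache, along with the work
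space needed to rearrange its bins. These take $O(s_i)=O(B)$ words. The cost
per search is $O(\ell(x))$.

\emph{Classes at least $i+1$.} Such a piece $Y$ has $|Y|>B$. Locating it,
scanning it, and paying the upkeep cost $O(|Y|/B)$, which we charge to its
lead-in. The cost per search is $O(|P|/B)$.

\emph{Classes $i-1$ and $i$.} Fix $j\in\{i-1,i\}$, and write $K=K_j$ and
$s=s_j$. By~\eqref{eq:scales},
\begin{equation}\label{eq:critical}
  K^q\le s\le B<K^3s .
\end{equation}
Let $b=\min\{S,\lfloor4B/s\rfloor\}$. Consider a visit to a bin of class $j$,
and let $P'$ be its root path in the sized tree. We keep the header in the
cache. An interval of length $2b$ in the arrangement has at most $8B$ slots, so
it can be loaded with $O(1)$ transfers. We load one such interval for each
subpath in the definition of $\cost_b(\pi,P')$, and we scan the visited part of
each removed piece separately. Including upkeep, the visit costs
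$O(1+\cost_b(\pi,P'))$ plus $O(1/B)$ per node read.

A search makes $O(\ell(x))$ visits to these bins. So it remains only to bound
the sum of the terms $\cost_b$. Call a completed phase of a bin \emph{quiet}
if, between its first and last visits, the schedule makes fewer than $s/4$
moves of nodes in the bin's cluster. Otherwise call it \emph{busy}.

\begin{claim}[Quiet Phases]\label{cl:quiet}
The total $\cost_b$ of a quiet phase is $O(F+A)$, where $A$ is the total number
of transitions that its visits encounter inside the cluster.
\end{claim}

\begin{proof}
For a piece $Y$ of the bin, let $V(Y)$ be the set of nodes of its lead-in that
do not move during the phase. Then $|V(Y)|\ge|Y|/2-s/4\ge|Y|/4$. Define a set
$X$ of edges of the sized tree as follows. It contains every edge at the dummy
root. It contains the edge from a piece $Y'$ to its child $Y$ unless
$V(Y')\cup V(Y)$ lies in a single block of the schedule.

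Consider a component that remains when $X$ is removed and that has at least one
edge. The sets $V(Y)$ of its vertices are nonempty, so they all lie in the same
block. They are also disjoint. Hence its edges have total size at most $4B/s$,
and $X$ is a $b$-cut.

Suppose that a visit uses an edge of $X$ from a piece $Y'$ to a piece $Y$. The
subpath from the start of the lead-in of $Y'$ to the end of the lead-in of $Y$
lies inside the cluster and contains a transition. Lead-ins are disjoint and
occur in order along the search, so each transition lies on at most two of
these subpaths. A visit also uses one edge at the dummy root. Thus
$\sum|X\cap P'|\le F+2A$, and the Learning Lemma proves the claim.
\end{proof}

\begin{claim}[Busy Phases]\label{cl:busy}
The total $\cost_b$ of a busy phase is at most four times what the schedule
pays during that phase to move nodes of the cluster.
\end{claim}

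\begin{proof}
The total is at most $SF=K^c$. The schedule pays at least $s/(4B^{1-\eps})$,
and by~\eqref{eq:critical},
$s/B^{1-\eps}\ge B^\eps/K^3\ge K^{q\eps-3}\ge K^c$.
\end{proof}

\begin{claim}[Unfinished Phases]\label{cl:unfinished}
The unfinished phases of all bins of class $j$ have total $\cost_b$ at most
$\min\{n,n^{5/4}/B\}$.
\end{claim}

\begin{proof}
A cluster that has such a bin contains at least $s$ nodes. There are thus at
most $n/s$ bins, and the total is at most $nK^c/s\le n$.
By~\eqref{eq:critical} it is also at most $nK^{c+3}/B$, and
$K^{c+3}\le K^{q/4}\le n^{1/4}$.
\end{proof}

The $K_j$-clusters are disjoint, and the phases of one bin are disjoint in
time. Thus Claims~\ref{cl:quiet} and~\ref{cl:busy} charge each transition and
each move at most once for each of the two classes. The terms $F$ sum to at
most the number of visits, which is $O(\sum_t\ell(x_t))$. Together with
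Claim~\ref{cl:unfinished}, this proves the search bound in
Theorem~\ref{thm:fixed}.

\subsection{Cost of Construction}

Suppose that the nodes are listed with identifiers for themselves and their
children. Weights, strands, numbers within strands, and, for each class, the
clusters and the parents of pieces are all determined by subtree sums, depths,
and nearest marked ancestors. Euler tours and pointer jumping compute each of
these in $O(\lg n)$ rounds of sorting and scanning~\cite{CGG95}. There are
$O(\lg n)$ classes. The memory order takes one further sort per class,
addresses are prefix sums, and pointers are filled in by sorting. Binary
mergesort takes $O((1+n/B)\lg n)$ transfers, so the total is
$O((1+n/B)\lg^{O(1)}n)=O((1+n/B)\,n^{1/4})$. Conversely, a scan of the array
yields such a list, with pointers serving as identifiers.

For unit masses we can instead work in linear time. A traversal finds the
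weights, strands, and pieces. The first $i$ for which an edge lies inside a
$K_i$-cluster depends only on the ranks of its ends, and can be tabulated. We
bucket the edges by this value and the pieces by class. We then go through the
classes in increasing order, keeping for each cluster a linked list of its
heads and bins. Each edge of the current bucket merges two clusters and
concatenates their lists. Each piece of the current class then finds its
cluster and joins the bin of that class at the end of the list. Gabow and
Tarjan~\cite{GT85} perform $O(n)$ unions and finds in $O(n)$ time when, as
here, the unions follow the edges of a forest known in advance. Finally, a
depth-first traversal with one stack per class finds the parents of the pieces.
This completes the proof of Theorem~\ref{thm:fixed}.

\section{Layout of a Growing Tree}\label{sec:growing}

Next we allow insertions. The recursion on subtree sizes follows the
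exponential structures of Bender, Cole, and Raman~\cite{BCR02}. We cannot
rebalance, however, so the top part of a subtree may contain most of its nodes.
We pay for rebuilding this part with the lengths of the insertion paths.

\begin{theorem}\label{thm:growing}
A tree that starts with $N$ nodes can be stored cache-obliviously in $O(N)$
words, so that any $m$ searches and insertions, of which at most $N/4$ are
insertions, take $O(N+C+m\log_B N)$ transfers including construction. Here $C$
is the cost of any schedule for these operations.
\end{theorem}

\subsection{Cells}

A \emph{cell} stores one node and all of its descendants. The nodes present
when the cell is created form its \emph{core}, and their number $n$ is its
\emph{order}. The cell accepts $\lfloor n/4\rfloor$ insertions, after which it
is \emph{full}. Let $\theta=n^{3/4}$. Each inserted node lies either in the
\emph{trunk} of the cell or in a \emph{subcell}, which is a cell of order at
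most $\min\{\theta,n/4\}$. The parent of a trunk node, or of the root of a
subcell, is in the core or the trunk.

The core and the trunk are each stored by Theorem~\ref{thm:fixed} with unit
masses. Cores are built in linear time and trunks by sorting. The whole tree is
a cell of order $N$.

An operation passes through a \emph{chain} of nested cells. If no cell on the
chain of an insertion is full, the new leaf becomes a subcell of order $1$ in
the innermost cell. Otherwise we \emph{retire} the outermost full cell, which
is never the cell of the whole tree. A traversal collects its nodes, and we
hand them, with the new leaf, to the enclosing cell. Let $\theta$ be the
threshold of the enclosing cell.
\begin{itemize}
\item If at most $\theta$ nodes are handed over, they become one new subcell.
\item Otherwise we \emph{split}. The nodes with more than $\theta/2$
  descendants join the trunk, and the trunk is rebuilt. Each maximal subtree
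  of the remaining nodes becomes a new subcell.
\end{itemize}

\subsection{Memory Management}

A cell of order $n$ occupies exactly $an$ consecutive words, for a constant
$a$, and uses only relative addresses. The first half has fixed areas for the
core, the trunk, and a table. The table gives the current location of each
subcell and of each root of the trunk. The parent of such a root stores only an
index into the table. We choose $a$ large enough for these areas to fit.

The second half holds the subcells. Their orders sum to at most $n/4$, so they
need at most $an/4$ words. Each is labeled with its order and its table index.
We allocate them from left to right. When a request does not fit, we slide the
live subcells to the left and update the table, in $O(n)$ time, and then the
request fits. Requests for more than $an/4$ words arrive from one such
compaction to the next. Compaction therefore takes $O(1)$ amortized time per
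word allocated.

\subsection{Cost of Operations}

Call a cell \emph{large} if its order exceeds $B$, and \emph{small} otherwise.
We attribute the work of retiring, creating, and sliding subcells to the cell
that encloses them. During one operation, all work attributed to small cells
stays within the outermost small cell on the chain and $O(B)$ words of work
space. It costs $O(1)$ transfers.

Along a chain, the logarithm of the order shrinks by a factor of at least $4/3$
at each step. Hence
\begin{equation}\label{eq:chain}
  \sum_{\text{large cells on a chain}}(1+\log_B n)=O(\log_B N).
\end{equation}

\emph{Searching.} Apply Theorem~\ref{thm:fixed} to each core and each version
of a trunk in a large cell, with the schedule restricted to its nodes and to
the operations that reach it. At any time a node is in exactly one core or
trunk, so each transition and each move is counted at most once.
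By~\eqref{eq:chain}, the total is $O(C+m\log_B N)$ plus the overheads. The
overhead of a core or a trunk is within the bound that we charge for building
it.

\emph{Subcells.} A subcell of order $n'$ retires with at most $2n'$ nodes,
after more than $n'/4$ insertions have reached it. Collecting these nodes,
building the new subcells, and allocating their space take $O(n')$ amortized
time. This is $O(1)$ per insertion for each large cell on its chain, and so
$O(\log_B N)$ per insertion in all.

\emph{Trunks.} Consider a large cell of order $n$. Suppose that during its life
it accepts $k\le n/4$ insertions, whose paths have total length $\Lambda$.
Define a potential by summing $\max\{0,\nu-\theta/2\}$ over its subcells, where
$\nu$ is the current number of nodes in the subcell. An insertion raises the
potential by at most $1$, and a split lowers it by more than $\theta/2$. There
are therefore at most $2k/\theta\le n^{1/4}$ splits. Each adds at most one root
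to the trunk, so a rebuilding updates at most $n^{1/4}$ table entries for these
roots.

Let $z$ be the final size of the trunk. Every trunk node has more than
$\theta/2$ descendants. All of them were inserted during the life of the cell,
along paths through that node. Hence $z\theta/2\le\Lambda$. All rebuildings of
the trunk together cost
\[
  O\Bigl(\frac{k}{\theta}\Bigl(1+\frac zB\Bigr)n^{1/4}\Bigr)
  =O\Bigl(k+\frac{n^{1/2}z}{B}\Bigr)
  =O\Bigl(k+n^{-1/4}\,\frac{\Lambda}{B}\Bigr).
\]
So the cell charges $O(1+n^{-1/4}|P|/B)$ to an insertion with path $P$. Orders
fall by a factor of at least $4$ along a chain, so the values $n^{-1/4}$ sum to
$O(1)$. The insertion is charged $O(\log_B N+|P|/B)$ in all.

Adding $O(N)$ for the outermost core proves Theorem~\ref{thm:growing}.

\section{Dynamic Self-Adjusting Layout}\label{sec:main}

We now add deletions, and remove the term $\log_B N$ for frequent targets. The
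result is the Cluster-and-Learn structure. It is deterministic and
cache-oblivious, and its space is linear in the current number of nodes. Both
theorems below hold for every $B\ge2$, every initial binary tree, and every
sequence of searches, insertions, and deletions. They count all transfers,
including those of the initial construction.

\begin{theorem}\label{thm:static}
Divide the sequence in any way into intervals $I_1,\dots,I_r$, and let $N(I_j)$
be the number of nodes at the start of $I_j$. Cluster-and-Learn makes
\[ O\Bigl(\sum_{j=1}^r\bigl(\OPT_B(I_j)+N(I_j)\bigr)\Bigr) \]
transfers. In particular, a sequence $I$ that starts from a single node takes
$O(\OPT_B(I))$ transfers.
\end{theorem}

\begin{theorem}\label{thm:dynamic}
Let $N_t$ be the number of nodes before the $t$th operation. Cluster-and-Learn
makes
\[ O\Bigl(N_1+\DYN_{B,\,B^{1-\eps}}+\sum_t\log_B N_t\Bigr) \]
transfers.
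\end{theorem}

\subsection{The Cluster-and-Learn Structure}

Time is divided into \emph{epochs}. An epoch that starts with $N\ge4$ nodes
lasts for $\lfloor N/4\rfloor$ operations. If $N<4$, the epoch is a single
operation, performed directly in constant time. The number of nodes stays
within a factor of $2$ of $N$ during an epoch.

At the start of an epoch we store the tree by Theorem~\ref{thm:growing}, and we
call this structure the \emph{base}. A deleted node stays in storage until the
epoch ends, and a bit in its parent's record marks it as absent. Inserting at
the same position again clears the bit and overwrites the user's data. To the
underlying structures both of these operations are searches.

Each stored node has a counter of the operations in this epoch that had it as
their target. Let $\tau=\lceil N^{3/4}\rceil$. A node is \emph{hot} if one of
its descendants has a counter of at least $\tau$. We keep a second copy of the
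hot nodes, the \emph{hot tree}, stored by Theorem~\ref{thm:fixed}. The data,
bits, and counter in this copy supersede those in the base. Whenever a counter
reaches a multiple of $\tau$, we rebuild the hot tree by sorting, with the
current counters as masses.

An operation begins in the hot tree and writes its turns and records to a
sequential buffer. If it steps to a node that is not hot, it replays its turns
from the root of the base and continues there. If the hot tree is empty, it
begins in the base. The nodes that become hot after an operation all lie on its
path, so the rebuilding can read them from the buffer. At the end of the epoch,
a joint traversal of the two structures extracts the current tree in $O(N)$
time. Everything fits in $O(N)$ words.

\subsection{Cost of an Epoch}

Let $k_t$ be the value of the target's counter just after operation $t$.

\begin{lemma}[Epoch Lemma]\label{lem:epoch}
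An epoch that starts with $N$ nodes takes $O(N+C+\sum_t\log_B(N/k_t))$
transfers, where $C$ is the cost of any schedule for its operations.
\end{lemma}

\begin{proof}
The buffer costs $O(1+|P|/B)$ per operation, which is $O(C)$ in all.

The hot tree is rebuilt at most $N^{1/4}$ times. Let $z$ be its final size.
Every hot node lies on the paths of at least $\tau$ operations, so
$z\tau\le BC$. The rebuildings, with their overheads, therefore cost
$O(N^{1/2}(1+z/B))=O(N+C)$. Summed over all versions of the hot tree, the
schedule terms in Theorem~\ref{thm:fixed} come to $O(C)$. Apart from its
logarithmic terms, the base costs $O(N+C)$ by Theorem~\ref{thm:growing},
applied to the operations that reach it.

It remains to bound the logarithmic terms. The total mass of the hot tree is at
most $N$. If $k_t>\tau$, the target is already hot, and the base is not used.
The mass of the target is at least the largest multiple of $\tau$ below $k_t$,
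and hence at least $k_t/2$. The term is then at most $\log_B(2N/k_t)$. If
$k_t\le\tau$, the two structures together contribute $O(\log_B N)$. In this
case $N/k_t\ge N^{1/4}/2$, so the contribution is again $O(1+\log_B(N/k_t))$.
\end{proof}

The initial size of each epoch after the first is at most a constant times the
length of the preceding epoch. Thus the terms $N$ sum to $O(N_1+m)$ over a
sequence of $m$ operations. Every schedule costs at least $m$.

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
Sum the Epoch Lemma over all epochs, using an optimal schedule and $k_t\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
By the Convexity Lemma, each interval $I_j$ has an optimal layout that is
convex. Consider the schedule that uses this layout during $I_j$ and moves all
nodes between intervals. Its cost is $O(\sum_j(\OPT_B(I_j)+N(I_j)))$. By the
Epoch Lemma, it suffices to prove the same bound for $\sum_t\log_B(N/k_t)$.

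A \emph{fragment} is a nonempty intersection of an epoch with an interval. Fix
a fragment. Let $N$ be the initial size of its epoch, and let $m_x$ be the
number of its operations with target $x$. Let $\kappa(x)$ be the number of
blocks on the path to $x$ in the layout of its interval, and put
$\rho_x=(2B+2)^{-\kappa(x)}$. The values $k_t$ for target $x$ are distinct
positive integers, so their product is at least $m_x!\ge(m_x/e)^{m_x}$. Summing
over the fragment, and using $\ln(ey)\le y$ and the Coding Lemma, we obtain
\begin{align*}
  \sum_t\ln\frac N{k_t}
  &\le\sum_xm_x\ln\frac{eN}{m_x}
   =\sum_xm_x\ln\frac1{\rho_x}+\sum_xm_x\ln\frac{eN\rho_x}{m_x}\\
  &\le\ln(2B+2)\sum_xm_x\kappa(x)+N .
\end{align*}
Divide by $\ln B$ and add over all fragments. The first terms total
$O(\sum_j\OPT_B(I_j))$. Each fragment begins an epoch or an interval, so the
second terms total $O(m+\sum_jN(I_j))$. Finally, $m\le\sum_j\OPT_B(I_j)$.
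\end{proof}

\subsection{Redistributing Probability}

Suppose that the tree is fixed and has $N$ nodes, and that search $t$ is drawn
from a distribution $p_t$ on the leaves. Let $\mathrm{opt}_B(p)$ denote the
optimal expected block cost for a distribution $p$. If the distribution is
replaced $R$ times, then Theorem~\ref{thm:static} bounds the expected number of
transfers by $O(\sum_t\mathrm{opt}_B(p_t)+(R+1)N)$. Theorem~\ref{thm:dynamic}
gives a much smaller price per change when the changes are local. A
\emph{shift} moves any amount of probability from one leaf to another.

\begin{corollary}\label{cor:shift}
Suppose that the sequence $p_1,p_2,\dots$ is fixed in advance and arises from
$p_1$ by a total of $R$ shifts. Then the expected number of transfers is
\[
  O\Bigl(N+\sum_t\bigl(\mathrm{opt}_B(p_t)+\log_B N\bigr)
  +R\,B^{2\eps}(1+\log_B N)\Bigr).
\]
\end{corollary}

\begin{proof}
We exhibit a schedule and apply Theorem~\ref{thm:dynamic}. Use unit masses and
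$K=2^{\lceil\eps\lg B\rceil}$. Cut each strand, from the top, into runs of $B$
nodes. Every run after the first is a block that never changes. In each
$K$-cluster, the first runs contain at most $2KB$ nodes. Partition these nodes
into blocks so as to minimize the expected number of transitions, under $p_t$,
on edges that join two of them.

An optimal convex layout for $p_t$ induces such a partition in every cluster,
so these minima sum to at most $\mathrm{opt}_B(p_t)$. Any other transition
joins two clusters, or enters or leaves a later run. A path $P$ has
$O(1+\log_B N+|P|/B)$ of those, and $E[|P|/B]\le\mathrm{opt}_B(p_t)$. A shift
affects only the $O(1+\log_B N)$ clusters on two root paths. Repartitioning one
of them costs at most $2KB/B^{1-\eps}\le4B^{2\eps}$.
\end{proof}

\section{Conclusion}

We have shown that, up to constant factors, the performance of an optimal
static tree layout can be attained with no advance knowledge of the tree, the
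searches, or the memory hierarchy. At the further price of one B-tree search
per operation, the same structure keeps up with clairvoyant layouts that move
$B^{1-\eps}$ nodes per transfer. Neither the price nor the exponent can be
improved.

Several questions remain. Theorem~\ref{thm:lower} does not rule out a constant
ratio without the additive term when the adversary pays a full transfer for
every move. Our bounds are amortized and our constants are large, so a simple
rule with the same guarantees would be valuable. Finally, it would be useful to
support edge subdivisions and rotations, which arise in compacted tries and
balanced search trees.

\end{document}
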